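\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}
\title[AS-regular algebras which are not twists of Calabi-Yau algebras]
{The $3$-dimensional AS-regular algebras which are not twists of Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuno proved that, in characteristic $0$, all but two $3$-dimensional quadratic AS-regular algebras are twists of Calabi-Yau algebras by graded automorphisms. We determine the exceptions among all $3$-dimensional AS-regular algebras generated in degree $1$, quadratic or cubic, over an algebraically closed field of any characteristic. We also determine the graded Morita equivalence classes which contain no Calabi-Yau algebra. In the cubic case there are three (one in characteristic $2$), and in the quadratic case there are none (two in characteristic $3$). Finally, we construct such a class of Koszul algebras in every dimension $d\ge4$ and every characteristic.
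\end{abstract}
\maketitle

\section{Introduction}
Artin-Schelter regular (AS-regular) algebras \cite{AS} play the role of polynomial rings in noncommutative algebraic geometry. Those of dimension $3$ generated in degree $1$ are quadratic or cubic, and were described geometrically by Artin-Tate-Van den Bergh \cite{ATV}. The Calabi-Yau ones are those with trivial Nakayama automorphism. Since twisting does not change the category of graded modules \cite{Z}, one would like to know which AS-regular algebras are twists of Calabi-Yau algebras.

For $3$-dimensional quadratic algebras in characteristic $0$ the answer is known. Itaba-Matsuno \cite{IM} showed that each of them is graded Morita equivalent to a Calabi-Yau algebra. Matsuno \cite[Theorem 1.1]{Ma} showed that a twist by a graded automorphism suffices, except for the two algebras of Type E. Both proofs go through the classification of geometric pairs.

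In the cubic case, Ueyama found one algebra which is not graded Morita equivalent to a Calabi-Yau algebra (see \cite[Introduction]{IM}). In characteristic $0$, the cubic Calabi-Yau algebras were classified in \cite{MU}, and the cubic algebras with non-integral point scheme in \cite{MaS,IMS}. Iyudu-Shkarin \cite{IS} listed the relevant twisted potentials in characteristic different from $2$ and $3$. To our knowledge, the following questions have not been answered:
\begin{enumerate}
\item Which cubic algebras are twists of Calabi-Yau algebras by automorphisms, and which are graded Morita equivalent to Calabi-Yau algebras?
\item What happens in positive characteristic, especially in characteristics $2$ and $3$?
\item Does the theorem of \cite{IM} hold for Koszul algebras of some higher dimension?
\end{enumerate}
We answer all three. Let $k$ be an algebraically closed field of characteristic $p\ge0$. All algebras in this paper are generated in degree $1$; we do not treat weighted generators.

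\begin{thm}[Theorem \ref{main1}]\label{thmA}
Let $A$ be a $3$-dimensional AS-regular algebra. Then $A$ fails to be a twist of a Calabi-Yau algebra by a graded automorphism exactly in the following cases:
\begin{enumerate}
\item $A$ is quadratic, $p\ne3$, and $A$ is of Type E in Table 1;
\item $A$ is cubic, $p\ne2$, and $A$ is of Type $S_2$, $S_2'$, $H$, $U$ or $U'$ in Table 1;
\item $A$ is quadratic with $p=3$ or cubic with $p=2$, and its Nakayama automorphism is not semisimple.
\end{enumerate}
\end{thm}

Case (1) with $p=0$ is Matsuno's theorem. Our proof does not use it, nor any of the classifications above.

\begin{thm}[Theorem \ref{main2}]\label{thmB}
The number of graded Morita equivalence classes of $3$-dimensional AS-regular algebras which contain no Calabi-Yau algebra is as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $p\ne2,3$ & $p=2$ & $p=3$\\ \hline
quadratic & $0$ & $0$ & $2$\\ \hline
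cubic & $3$ & $1$ & $3$\\ \hline
\end{tabular}
\end{center}
Representatives are given in Table 2.
\end{thm}

\begin{thm}[Theorem \ref{main3}]\label{thmC}
For every $d\ge4$ and every $p$, some noetherian Koszul AS-regular algebra of dimension $d$ is not graded Morita equivalent to any Calabi-Yau algebra.
\end{thm}

For $d=4$ and $p=0$, Ingalls \cite[Theorem G]{In} recently found by computer algebra examples which no twist by an automorphism makes Calabi-Yau. Theorem \ref{thmC} excludes arbitrary twisting systems.

Our starting point is the formula of Reyes-Rogalski-Zhang \cite{RRZ} and Mori-Smith \cite{MS} for the Nakayama automorphism of a twist. Sorting potentials by the eigenvalues of this automorphism goes back to \cite{AS}, and removing its unipotent part by a twist is also used in \cite{In}.

The paper is arranged as follows. Section 2 recalls twisted superpotentials and turns both twisting problems into linear algebra. Sections 3, 4 and 5 prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, respectively.

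\section{Preliminaries}
\subsection{AS-regular algebras and twisted superpotentials}
A connected graded algebra $A$ is \emph{AS-regular of dimension $d$} if it has global dimension $d$ and finite GK-dimension, and $\operatorname{Ext}^i_A(k,A)$ is $k$ for $i=d$ and zero otherwise. By a Calabi-Yau algebra we mean an AS-regular algebra whose Nakayama automorphism is trivial.

We consider AS-regular algebras $A=T(V)/(R)$, $R\subset V^{\otimes m}$, of two kinds: Koszul algebras of dimension $d$, for which $(m,\ell):=(2,d)$, and cubic algebras of dimension $d=3$, for which $(m,\ell):=(3,4)$. Every $3$-dimensional AS-regular algebra is either Koszul with $\dim V=3$ or cubic with $\dim V=2$ \cite{AS,ATV}. We write tensors as noncommutative polynomials and call the tensor factors \emph{slots}. For $\mu\in\GL(V)$ put
\[
\rho_\mu(v_1v_2\cdots v_\ell):=(-1)^{d+1}v_2\cdots v_\ell\,\mu(v_1),\qquad \rho:=\rho_{\id}.
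\]

\begin{thm}[{\cite{DV}; \cite[Section 2, Theorems 3.2 and 4.4]{MS}}]\label{potential}
The space $\bigcap_{i}V^{\otimes i}\otimes R\otimes V^{\otimes \ell-m-i}$ is spanned by one tensor $w\neq0$, and $R$ is spanned by the contractions of $w$ in the first $\ell-m$ slots. There is a unique $\mu\in\GL(V)$ with $\rho_\mu w=w$, and it is the restriction of the Nakayama automorphism to $V$. The graded automorphisms of $A$ are the $g\in\GL(V)$ with $g^{\otimes\ell}w\in kw$.
\end{thm}

In the convention of \cite{MS}, the Nakayama automorphism is $\mu^{-1}$; this makes no difference below. We write $A=\cD(w)$. Since $\rho_\mu w=w$, the space $R$ is also spanned by the contractions in the last $\ell-m$ slots. Put
\[
G(w):=\{g\in\GL(V)\mid g^{\otimes\ell}w=w\}.
\]
We have $\mu\in G(w)$ because $\rho_\mu^\ell=\mu^{\otimes\ell}$, and $\mu$ is central in $G(w)$ by its uniqueness.

For the rest of this subsection let $d=3$. A tensor $w\in V^{\otimes\ell}$ is \emph{$\mu$-twisted} if $\rho_\mu w=w$, and \emph{cyclic} if $\rho w=w$. It is \emph{nondegenerate} if, for all nonzero $f,f'\in V^*$,
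\[
\operatorname{rank}w(f,-,-)\ge2\quad(\ell=3),\qquad w(f,f',-,-)\ne0\quad(\ell=4).
\]
In these terms the regularity criterion of Artin-Tate-Van den Bergh reads as follows.

\begin{thm}[{\cite[Theorem 1 and Section 4]{ATV}}]\label{ATV}
The potentials of the $3$-dimensional AS-regular algebras are exactly the nondegenerate tensors which are $\mu$-twisted for some $\mu$. In the quadratic case, the zero locus of $R$ in $\PP(V^*)\times\PP(V^*)$ is the graph of an automorphism $\sigma$ of $E=\{f\mid\det w(f,-,-)=0\}$.
\end{thm}

Nondegeneracy is an open, $\GL(V)^\ell$-invariant condition. Hence, if the basis vectors of $V$ are given integer weights and the part of $w$ of top weight is nondegenerate, so is $w$. Two nondegenerate examples are
\[
\ep:=xyz+yzx+zxy-xzy-yxz-zyx
\]
and any combination of $xxyy,xyyx,yyxx,yxxy$ with four nonzero coefficients.

Suppose that $\mu$ is diagonal. Write a monomial as $M=N^j$ with $j$ maximal. Then $M$ can occur in a $\mu$-twisted tensor only if the eigenvalues of the letters of $N$ have product $1$. In that case let $[M]$ be the sum of the $\rho_\mu$-orbit of $M$. These sums span the $\mu$-twisted tensors. For example, if $\mu=\diag(\al,\be)$ and $\al^2\be^2=1$, then
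\[
[xxyy]=xxyy+\al\,xyyx+\al^2yyxx+\al^2\be\,yxxy.
\]

\subsection{Twists by automorphisms}
For a graded automorphism $\phi$ of $A$, the twist $A^\phi$ has the product $a*b=a\phi^{\deg a}(b)$. Multiplying $\phi|_V$ by a scalar does not change the relations of $A^\phi$, so we may assume $\phi\in G(w)$. Then $A^\phi=\cD(w^\phi)$, where
\[
w^\phi:=(\phi^{\ell-1}\otimes\cdots\otimes\phi\otimes\id)w.
\]
From the identity
\begin{equation}\label{shift}
\rho_{\mu'}\circ(g_0\otimes\cdots\otimes g_{\ell-1})=(g_1\otimes\cdots\otimes g_{\ell-1}\otimes\mu'g_0\mu^{-1})\circ\rho_\mu
\end{equation}
we see that $A^\phi$ has Nakayama automorphism $\mu\phi^{-\ell}$. This is the formula of \cite[Theorem 5.4]{RRZ} and \cite[Section 5]{MS}. Since $A=S^\phi$ if and only if $S=A^{\phi^{-1}}$, we obtain the following criterion.

\begin{lem}\label{root}
The algebra $\cD(w)$ is a twist of a Calabi-Yau algebra by a graded automorphism if and only if $\mu$ is an $\ell$-th power in $G(w)$.
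\end{lem}

The Jordan components $\mu_s,\mu_u$ of $\mu$ lie in the algebraic group $G(w)$.

\begin{lem}\label{jordan}
Let $d=3$.
\begin{enumerate}
\item If $p\nmid\ell$, then $\mu_u=\psi^\ell$ for a unipotent central element $\psi\in G(w)$. The tensor $w':=w^\psi$ is nondegenerate and $\mu_s$-twisted, and $\psi\in G(w')$. If $\mu_s=\phi^\ell$ for some $\phi\in G(w')$ commuting with $\psi$, then $\mu$ is an $\ell$-th power in $G(w)$.
\item If $p\mid\ell$, then $\mu_s$ is an $\ell$-th power in $G(w)$, and every $\ell$-th power in $\GL(V)$ is semisimple.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $p=0$, take $\psi=\exp(\ell^{-1}\log\mu_u)$, which lies in the Zariski closure of $\langle\mu_u\rangle$. If $p>0$, then $\mu_u$ has $p$-power order, and we take a suitable power of it. An element commuting with $\psi$ fixes $w$ if and only if it fixes $w'$. Finally $(\phi\psi)^\ell=\mu$.

(2) Here $\ell$ is a power of $p$, so $t\mapsto t^\ell$ is an automorphism of $k^\times$. Replacing the eigenvalues of $\mu_s$ by their $\ell$-th roots therefore gives an element of $G(w)$. Since $\dim V\le\ell$, every unipotent $u$ satisfies $u^\ell-1=(u-1)^\ell=0$.
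\end{proof}

\subsection{Graded Morita equivalence}
By \cite[Theorem 3.5]{Z}, a connected graded algebra is graded Morita equivalent to $A$ if and only if it is the twist of $A$ by a twisting system. Such a system is a sequence of graded linear automorphisms with $\theta_i(a\theta_j(b))=\theta_i(a)\theta_{i+j}(b)$ for $a\in A_j$, and the new product is $a*b=a\theta_j(b)$. Twisting preserves the shape of the minimal resolution of $k$, hence $\dim V$, $m$, $d$ and $\ell$.

Write $w\sim w'$ if $w'\in\GL(V)^\ell w$. The next lemma is the familiar description of graded Morita equivalence through $\mathbb Z$-algebras (compare \cite{BP}).

\begin{lem}\label{morita}
AS-regular algebras $\cD(w)$ and $\cD(w')$ of the same kind are graded Morita equivalent if and only if $w\sim w'$. In particular, for $d=3$, the algebra $\cD(w)$ is graded Morita equivalent to a Calabi-Yau algebra if and only if $w$ is equivalent to a cyclic tensor.
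\end{lem}
\begin{proof}
If $\cD(w')$ is the twist of $\cD(w)$ by $\{\theta_i\}$, then $(\theta_i\otimes\cdots\otimes\theta_{i+m-1})R'=R$ for all $i\ge0$. Theorem \ref{potential} gives $w\sim w'$.

Conversely, let $w'=(g_0\otimes\cdots\otimes g_{\ell-1})w$, and define $g_i$ for $i\in\mathbb Z$ by $g_{i+\ell}=\mu'g_i\mu^{-1}$. By \eqref{shift}, $(g_i\otimes\cdots\otimes g_{i+\ell-1})w=w'$ for all $i$, so
\begin{equation}\label{gi}
(g_i\otimes\cdots\otimes g_{i+m-1})R=R'.
\end{equation}
Thus $g_n\otimes\cdots\otimes g_{n+j-1}$ induces bijections $\gamma_n\colon\cD(w)_j\to\cD(w')_j$ with $\gamma_n(ab)=\gamma_n(a)\gamma_{n+\deg a}(b)$. The rule $u\cdot\gamma_n(a):=ua$, for module elements $u$ of degree $n$, identifies the two categories of graded modules. The last assertion follows from Theorem \ref{ATV}.
\end{proof}

Let $\bar\mu$ be the automorphism of $\PP(V^*)$ induced by $\mu$. The use of $\bar\mu\sigma^d$ as a graded Morita invariant is taken from Ueyama \cite{U}.

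\begin{lem}\label{monodromy}
Let $A$ be Koszul. Suppose that the set of zeros of $R$ in $\PP(V^*)\times\PP(V^*)$ is the graph of a bijection $\sigma$ of a subset $X\subset\PP(V^*)$. Then $\bar\mu$ preserves $X$ and commutes with $\sigma$. If $A$ is graded Morita equivalent to a Calabi-Yau algebra, then some $\theta\in\PGL(V^*)$ preserves $X$ and satisfies
\[
(\sigma^{-1}\theta)^d=\sigma^{-d}\bar\mu^{-1}\quad\text{on }X.
\]
\end{lem}
\begin{proof}
The first assertion holds because $\mu\otimes\mu$ preserves $R$. For the second, take $g_i$ as above with $\mu'=\id$, and put $t_i=g_i^{-1}g_{i+1}$. Then $t_0\cdots t_{d-1}=\mu^{-1}$, and $(t_i\otimes t_{i+1})R=R$ by \eqref{gi}. The maps $\theta_i$ induced by $t_i$ on $\PP(V^*)$ therefore preserve $X$ and satisfy $\theta_{i+1}=\sigma\theta_i\sigma^{-1}$ on $X$. Hence $\bar\mu^{-1}=\theta_{d-1}\cdots\theta_0=\sigma^d(\sigma^{-1}\theta_0)^d$ on $X$.
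\end{proof}

\section{Twists by graded automorphisms}
In this section and the next, $d=3$. For $V=kx\oplus ky$, define $\psi_t$ by $x\mapsto x$, $y\mapsto y+tx$, and put
\[
w_0:=xxyy-xyyx+yyxx-yxxy,\qquad w_1:=w_0+xxxy-xxyx+xyxx-yxxx.
\]
Both are $(-\id)$-twisted and are fixed by every $\psi_t$ (see \eqref{flat} below). We say that $A$ is of a given type if $A\cong\cD(w)$ for a potential $w$ in the corresponding row of Table 1. Type E is defined for $p\ne3$, and the other types for $p\ne2$.

\begin{center}
Table 1 (Exceptional twisted superpotentials)\\[2pt]
\begin{tabular}{|c||c|c|}\hline
Type & $\mu$ & $w$\\ \hline
E & $\diag(\eta,\eta^{-2},\eta^4)$, $\eta$ of order $9$ & $[xxy]+[yyz]+[zzx]$\\ \hline\hline
$S_2$ & $\diag(\al,-\al^{-1})$, $\al\in k^\times$ & $[xxyy]$\\ \hline
$S_2'$ & $\diag(1,-1)$ & $[xxyy]+x^4$\\ \hline
$H$ & $\diag(\al,-\al)$, $\al^4=-1$ & $[xxxy]+[yyyx]$\\ \hline
$U$ & $-\psi_{-4}$ & $w_0^{\psi_1}$\\ \hline
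$U'$ & $-\psi_{-4t}$, $t\in k$ & $w_1^{\psi_t}$\\ \hline
\end{tabular}
\end{center}

The names $S_2$, $S_2'$ and $H$ follow the cubic families of \cite{AS}. For $p=0$, the first row agrees with Type E in \cite[Table 2]{Ma}.

\subsection{Quadratic algebras}
\begin{prop}\label{typeE}
A potential $w$ of Type E is nondegenerate and equivalent to a cyclic tensor, but $\mu$ is not a cube in $G(w)$.
\end{prop}
\begin{proof}
Write $(x_0,x_1,x_2)=(x,y,z)$ with indices modulo $3$, and put $\om=\eta^{-3}$. Then
\[
w=\sum_i\bigl(x_ix_ix_{i+1}+\eta\om^ix_ix_{i+1}x_i+\eta^2\om^{2i}x_{i+1}x_ix_i\bigr).
\]
Apply $x_j\mapsto\om^{-j^2}x_j$, $x_j\mapsto\om^{j^2}x_j$ and $x_j\mapsto x_{j-1}$ in slots $1$, $2$ and $3$, respectively. This gives the cyclic tensor
\[
\sum_i\bigl(x_i^3+b\,x_ix_{i+1}x_{i+2}+c\,x_{i+1}x_ix_{i+2}\bigr),\qquad b=\eta\om,\quad c=\eta^2\om^{-1}.
\]
The $2\times2$ minors of its contraction with $(f_0,f_1,f_2)$ include, up to sign, $f_if_j-bcf_l^2$ and $b^2f_if_j-cf_l^2$ for $\{i,j,l\}=\{0,1,2\}$. Since $b^3\ne1$, they vanish together only at $0$. So $w$ is nondegenerate.

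An element of $G(w)$ commutes with $\mu$, so it is diagonal. It therefore equals $\diag(s,s^{-2},s^4)$ with $s^9=1$. Its cube is a scalar, whereas $\mu$ is not.
\end{proof}

\begin{prop}\label{quad}
Let $\cD(w)$ be quadratic and $p\ne3$. If it is not of Type E, then $\mu$ is a cube in $G(w)$.
\end{prop}
\begin{proof}
Take $\psi$ and $w'$ as in Lemma \ref{jordan}(1). We need a cube root of $\mu_s$ in $G(w')$ which commutes with $\psi$. Let $V_\la$ be the eigenspaces of $\mu_s$. Say that $(\la,\la',\la'')$ \emph{occurs} if $w'$ has a nonzero component in $V_\la\otimes V_{\la'}\otimes V_{\la''}$. This forces $\la\la'\la''=1$ and is invariant under rotation. If $(\la,\la,\la)$ occurs and $\dim V_\la=1$, then $\la=1$.

\emph{Case 1: $(\la,\la,\la)$ does not occur for any $\la\ne1$.} It suffices to choose cube roots $t(\la)$ of the eigenvalues such that $t(\la)t(\la')t(\la'')=1$ for each occurring triple, and to let $\phi$ act on $V_\la$ by $t(\la)$.

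Suppose that a triple of distinct eigenvalues occurs. Then no triple $(\la,\la,\la')$ with $\la'\ne\la$ has product $1$. Choose the three roots with product $1$, taking $t(1)=1$ if $1$ is an eigenvalue.

Otherwise, draw an arrow $\la\to\la'$ whenever $(\la,\la,\la')$ occurs. Then $\la'=\la^{-2}$, so at most one arrow leaves each vertex. There is no cycle of length $2$, and the only possible loop is at $1$. A cycle of length $3$ has vertices $\eta,\eta^{-2},\eta^4$ with $\eta$ of order $9$. Then $\psi=\id$, and rescaling the basis gives Type E. So we may assume that there is no such cycle. Choose $t$ arbitrarily at the vertices with no outgoing arrow, put $t(1)=1$ at a loop, and put $t(\la)=\la\,t(\la')$ along each other arrow $\la\to\la'$. Inductively, $t(\la)^3=\la^3\la'=\la$ and $t(\la)^2t(\la')=\la^2\la'=1$, as required.

In the remaining cases $(\om,\om,\om)$ occurs for a primitive cube root of unity $\om$, and so $\dim V_\om\ge2$. Fix $t$ with $t^3=\om$.

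\emph{Case 2: $\dim V_\om=2$.} Let $z$ be an eigenvector with eigenvalue $\gamma\ne\om$. The triple $(\om,\om,\gamma)$ cannot occur. Nondegeneracy at $z^*$ then forces $(\gamma,\gamma,\om)$ to occur, so $\gamma=-\om$ and $z^3$ does not occur. For a suitable basis $x,y$ of $V_\om$,
\[
w'=[zzx]+a[xxy]+b[yyx],
\]
and $b\ne0$ by nondegeneracy at $y^*$. The substitution $y\mapsto y+sx$ changes $a$ to $a-bs$. The unipotent element $\psi$ fixes $z$, hence $x$, and so is such a substitution; thus $\psi=\id$. We may also arrange that $a=0$. Now $\phi=\diag(t^{-2},t,-t)$ is the required root.

\emph{Case 3: $V_\om=V$.} For $Y\in\mathfrak{sl}(V)$, let $Y_i$ denote its action in slot $i$, and put $w_Y=(Y_1+\om^2Y_2+\om Y_3)\ep$. Then $w_Y$ is $\om$-twisted and $g^{\otimes3}w_Y=\det(g)\,w_{gYg^{-1}}$. The map $Y\mapsto w_Y$ is nonzero, and $\mathfrak{sl}(V)$ is an irreducible $\GL(V)$-module since $p\ne3$. As the $\om$-twisted tensors form a space of dimension $8$, we have $w'=w_Y$ for a unique $Y$. In particular, $\psi$ commutes with $Y$.

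If $Y$ were nilpotent, choose a basis with $Yx=0$, $Yy\in kx$ and $Yz\in kx+ky$. Then $w_Y(z^*,-,-)\in k\,xx$, contrary to nondegeneracy. So $Y$, being traceless, has a simple eigenvalue. Let $\phi$ act by $t^{-2}$ on its eigenline and by $t$ on the sum of the other generalized eigenspaces. Then $\det\phi=1$, $\phi^3=\om$, and $\phi$ commutes with $Y$ and $\psi$.
\end{proof}

\subsection{Cubic algebras}
We regroup the slots by $(v_1v_2v_3v_4)^\flat:=v_1v_3\otimes v_2v_4$ and regard $w^\flat$ as a bilinear form on $V^*\otimes V^*$. With $\Lambda=xy-yx$ and $\Sigma=xy+yx$,
\begin{equation}\label{flat}
w_0^\flat=\Lambda\otimes\Lambda,\qquad w_1^\flat=\Lambda\otimes\Lambda+xx\otimes\Sigma-\Sigma\otimes xx.
\end{equation}
For $\mu=\diag(\al,\be)$ with $\al\be=-1$ and $p\neq2$, the form $[xxyy]^\flat$ is given by a $2\times2$ matrix on $xy,yx$ with determinant $2\al^2\ne0$.

\begin{prop}\label{cubic}
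Let $\cD(w)$ be cubic and $p\ne2$. If it is not of any type in Table 1, then $\mu$ is a fourth power in $G(w)$.
\end{prop}
\begin{proof}
\emph{Case 1: $\mu=\diag(\al,\be)$ with $\al\ne\be$.} The possible summands of $w$, with the conditions they impose, are
\[
\begin{array}{lll}
x^4:\ \al=1,& [xxxy]:\ \al^3\be=1,& [xxyy]:\ \al^2\be^2=1,\\
y^4:\ \be=1,& [yyyx]:\ \al\be^3=1,& [xyxy]:\ \al\be=1.
\end{array}
\]
Suppose that $[xxyy]$ occurs. Then $[xxxy]$ and $[yyyx]$ do not. If $\al\be=1$, neither do $x^4$ and $y^4$, so $\diag(t,t^{-1})$ with $t^4=\al$ is a fourth root of $\mu$ in $G(w)$. If $\al\be=-1$, then $[xyxy]$ does not occur and at most one of $x^4,y^4$ does. This gives Type $S_2$ or $S_2'$.

Suppose that $[xxyy]$ does not occur. By nondegeneracy at $(x^*,x^*)$ and $(y^*,y^*)$, one of $x^4,[xxxy]$ occurs, and so does one of $y^4,[yyyx]$. If $x^4$ or $y^4$ occurs, then $\mu^3=\id$ and $\mu=\mu^4$. Otherwise $\al^3\be=\al\be^3=1$, so $\be=-\al$ and $\al^4=-1$. No other summand is then possible, and we get Type $H$.

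In the remaining cases $\mu_s$ is a scalar $c$, and $c^4=1$. Take $\psi$ and $w'$ as in Lemma \ref{jordan}(1). If $c=1$, that lemma finishes the proof.

\emph{Case 2: $c^2=-1$.} In any basis, $w'=a[xxxy]+b[xxyy]+a'[yyyx]$. For $f=Xx^*+Yy^*$ we compute
\[
w'(f,f,f,-)=q(f)\,(Xy-Yx),\qquad q=aX^2+(1+c^3)bXY-a'Y^2.
\]
Up to a scalar, $q$ does not depend on the basis. If it had a double root, then $w'=a[xxxy]$ in some basis, which is degenerate. So $q$ has two distinct roots, and $w'=[xxyy]$ in some basis. The unipotent element $\psi$ permutes these roots, so $\psi=\id$. This is Type $S_2$ with $\al=c$.

\emph{Case 3: $c=-1$.} Let $S\subset V\otimes V$ be the space of symmetric tensors, and let $s$ be the flip of $V\otimes V$. After regrouping, $\rho$ acts by $F\otimes F'\mapsto F'\otimes s(F)$. Hence $\rho w'=-w'$ means that
\[
w'^\flat=a\,\Lambda\otimes\Lambda+\Omega,\qquad\Omega\in S\otimes S\text{ antisymmetric}.
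\]
As $\dim S=3$, a nonzero $\Omega$ determines a line in $\PP(S)$. This line is either secant or tangent to the conic of squares.

If it is secant, then $\Omega$ is a multiple of $xx\otimes yy-yy\otimes xx$ in some basis. Since $\psi$ permutes $kx$ and $ky$, we have $\psi=\id$. So $\diag(t,t^{-1})$ with $t^4=-1$ is a fourth root of $\mu$ in $G(w)$. The same root works if $\Omega=0$ and $\psi=\id$. If $\Omega=0$ and $\psi\ne\id$, then $\psi^{-1}=\psi_1$ in some basis, and we get Type $U$.

If the line is tangent, then $\Omega$ is a multiple of $xx\otimes\Sigma-\Sigma\otimes xx$ in some basis. Nondegeneracy at $(y^*,y^*)$ gives $a\ne0$, so $w'=w_1$ after rescaling. Since $\psi$ preserves the point of tangency, $\psi^{-1}=\psi_t$ for some $t$. This is Type $U'$.
\end{proof}

The next lemma holds in every characteristic.

\begin{lem}\label{kernel}
If the left kernel of $w^\flat$ is a line spanned by a decomposable tensor, then $w$ is not equivalent to a cyclic tensor.
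\end{lem}
\begin{proof}
The hypothesis is invariant under $\sim$, so suppose that $w$ is cyclic. Since $\rho^2w=w$, the kernel is stable under the flip. It is thus spanned by $y^*\otimes y^*$ in some basis. No monomial of $w$ has $y$ in both slots $1$ and $3$, nor, by rotation, in both slots $2$ and $4$. So $w$ is a combination of $x^4$, $[xxxy]$ and $[xxyy]$, formed with $\mu=\id$. Then $w^\flat\in(k\,xx+k\Sigma)^{\otimes2}$ has rank at most $2$, whereas the hypothesis says that its rank is $3$.
\end{proof}

\begin{prop}\label{cubicexc}
Let $p\ne2$. All cubic potentials in Table 1 are nondegenerate.
\begin{enumerate}
\item Those of Type $S_2$ or $U$ are equivalent to cyclic tensors, but $\mu$ is not a fourth power in $G(w)$.
\item Those of Type $S_2'$, $H$ or $U'$ are not equivalent to cyclic tensors. Each of these three types is contained in one equivalence class, and the three classes are distinct.
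\end{enumerate}
\end{prop}
\begin{proof}
For Types $S_2$, $S_2'$ and for $w_0,w_1$, nondegeneracy follows by taking the part of top degree in $y$. Type $H$ is treated below.

(1) For Type $S_2$, exchange $x$ and $y$ in slots $3$ and $4$, and replace $y$ by $-y$ in slot $1$. The result $x^4+\al(xyxy+yxyx)-\al^2y^4$ is cyclic. The left kernel of $w^\flat$ is spanned by $x^*x^*$ and $y^*y^*$, so every $\phi\in G(w)$ is diagonal or antidiagonal. Comparing the coefficients of $xxyy$ and $yyxx$ gives $(\det\phi)^4=1$ in both cases. But $\det\mu=-1$.

For Type $U$ we have $w\sim w_0$, and $w_0^\phi$ is cyclic for $\phi=\diag(t,t^{-1})$ with $t^4=-1$. Any $\phi\in G(w)$ commutes with the Jordan block $\mu$, so its semisimple part is a scalar in $G(w)$. Hence $\phi^4$ is unipotent, whereas $\mu$ is not.

(2) All potentials of Type $U'$ are equivalent to $w_1$. For $w_1$ and for Type $S_2'$, both kernels of $w^\flat$ are spanned by $y^*\otimes y^*$, so Lemma \ref{kernel} applies. These kernels determine the line $kx$ in every slot. Hence the rank of $w^\flat$ modulo $xx$ in both factors is an invariant. It is $1$ for $w_1$ and $2$ for Type $S_2'$.

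Let $\Delta(w)$ be the determinant of $w$ as a bilinear form between slots $1,2$ and slots $3,4$. Acting by $(g_i)\in\GL(V)^4$ multiplies both $\Delta(w)$ and $\Delta(\rho w)$ by $\prod(\det g_i)^2$. So the condition $\Delta(\rho w)=\Delta(w)$ is invariant under $\sim$. For a $\mu$-twisted tensor, $\Delta(\rho w)=(\det\mu)^{-2}\Delta(w)$. Thus the condition holds for cyclic tensors and for Types $S_2'$ and $U'$.

For Type $H$, put $\iota=\det\mu$, so that $\iota^2=-1$. The bilinear form splits into two $2\times2$ blocks with determinants $1-\iota$ and $\iota^2(1-\iota)$. Hence $\Delta(w)\ne0$. This shows that $w$ is nondegenerate and that $\Delta(\rho w)=-\Delta(w)\ne\Delta(w)$.

It remains to compare the two values of $\iota$; replacing $\al$ by $-\al$ only exchanges $x$ and $y$. Let $a_j$ be the coefficient of the monomial having $y$ only in slot $j$, and $b_j$ that of the monomial having $x$ only in slot $j$. By rescaling in the slots we can make all $a_j$ equal to $1$ and then multiply all $b_j$ by any common factor. So the class of a tensor with this support is determined by $(a_1b_1:\cdots:a_4b_4)$, which here is $(\iota^3:\iota^2:\iota:1)$. Exchanging $x$ and $y$ in slots $1$ and $2$ permutes these products by $(12)(34)$. This replaces $\iota$ by $\iota^{-1}$.
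\end{proof}

\begin{thm}\label{main1}
Let $A$ be a $3$-dimensional AS-regular algebra.
\begin{enumerate}
\item If $p\nmid\ell$, then $A$ is a twist of a Calabi-Yau algebra by a graded automorphism if and only if it is not of a type in Table 1. All algebras in that table are AS-regular.
\item If $p\mid\ell$, then $A$ is such a twist if and only if $\mu$ is semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma \ref{root}. Part (1) follows from Theorem \ref{ATV} and Propositions \ref{typeE}, \ref{quad}, \ref{cubic} and \ref{cubicexc}. Part (2) follows from Lemma \ref{jordan}(2).
\end{proof}

\section{Graded Morita equivalence classes}
It remains to study the case $p\mid\ell$. The following potentials will appear:
\begin{align*}
u_1&:=\ep-xzx,\\
u_2&:=\ep+zxx+xxz+yxy+xxy-yxx,\\
u_3&:=xxyy+xyyx+yyxx+yxxy+xxyx+xyxx.
\end{align*}
They are nondegenerate, as one sees from their parts of top weight when $x,y,z$ have weights $0,1,2$.

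\begin{prop}\label{char2}
Let $p=2$. Every nondegenerate $\mu$-twisted tensor with $\ell=4$ and $\mu\ne\id$ unipotent is equivalent to $u_3$. The tensor $u_3$ is of this kind, and it is not equivalent to a cyclic tensor.
\end{prop}
\begin{proof}
Choose a basis in which $\mu=\psi_1$. Then $\mu$ exchanges $y$ and $y+x$, so $\rho_\mu$ permutes the $16$ monomials in these two vectors. It has order $8$, and $\rho_\mu^4=\mu^{\otimes4}$ fixes none of them. There are therefore two orbits, and the $\mu$-twisted tensors form a plane. One checks that $u_3$ and $x^4$ lie in it.

As $x^4$ is degenerate, our tensor is a multiple of $u_3+tx^4$. Applying $\psi_t$ in slots $2$ and $4$ turns this into $u_3$. Finally,
\[
u_3^\flat=\Sigma\otimes\Sigma+xy\otimes xx+xx\otimes yx
\]
has left kernel spanned by $y^*\otimes y^*$, so Lemma \ref{kernel} applies.
\end{proof}

\begin{prop}\label{char3}
Let $p=3$. Every nondegenerate $\mu$-twisted tensor $w$ with $\ell=3$ and $\mu\ne\id$ unipotent is equivalent to a cyclic tensor, to $u_1$, or to $u_2$. The tensors $u_1,u_2$ are of this kind, and neither is equivalent to the other or to a cyclic tensor.
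\end{prop}
\begin{proof}
For $h\in V^{\otimes3}$, write $\bar h$ for its image in the symmetric power $S^3V$.

\emph{Step 1: Jordan type $(2,1)$.} Let $\mu$ fix $x,z$ and send $y$ to $y+x$, and put $W=kx+kz$. The operator $\rho_\mu$ preserves the degree in $z$, so we consider each degree separately.

In positive degree, the twisted tensors are spanned by $z^3$ and the orbit sums of $zzv$ and $zF$, where $v$ and $F$ are $\mu$-invariant tensors in $x,y$. Thus $v\in kx$ and $F\in k\,xx+k(xy-yx)$. The orbit sum of $z(xy-yx)$ is $u_1$.

In degree $0$ only $x^3$ is twisted. Indeed, if a twisted tensor has top degree $j>0$ in $y$, then its top part $h$ is cyclic. It is a nonzero multiple of $y^3$, $xyy+yxy+yyx$ or $xxy+xyx+yxx$. The terms of degree $j-1$ in the equation $\rho_\mu w=w$ show that the coefficients of $(\id\otimes\id\otimes(\mu-\id))h$ have sum $0$. For the three tensors listed, that sum is $1$, $2$ and $1$, a contradiction.

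By nondegeneracy, $w$ is therefore a multiple of $u_1+h$ with $h\in W^{\otimes3}$ cyclic. Since $p=3$, we may write
\[
w=\ep+h',\qquad h'\in W^{\otimes3},\qquad\bar h'=-x^2z+az^3+bx^3.
\]
The substitutions $y\mapsto y+v$, $v\in W$, in slots $1$ and $3$ add $v(zx-xz)$ and $(zx-xz)v$ to $h'$. These span the kernel of $W^{\otimes3}\to S^3W$. Also, each $g\in\GL(W)$ extends to an element of $G(\ep)$. So the class of $\ep+h'$ depends only on the $\GL(W)$-orbit of the binary cubic $\bar h'$.

If $a=0$, this cubic has a double root and a simple root, so $w\sim u_1$. If $a\ne0$, it has three distinct roots, so $w\sim\ep+(z+x)(z-x)z$. Let $\phi$ fix $x,y$ and send $z$ to $z+x$. Applying $\phi^2\otimes\phi\otimes\id$ gives $\ep^\phi+z^3$, which is cyclic because $\phi^3=\id$.

\emph{Step 2: Jordan type $(3)$.} Identify $V$ with the functions $\mathbb F_3\to k$, with $(\mu F)(t)=F(t+1)$ and $x=1$, $y=t$, $z=t^2$. Then $V^{\otimes3}$ consists of the functions on $\mathbb F_3^3$, and
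\[
(\rho_\mu F)(t_1,t_2,t_3)=F(t_3+1,t_1,t_2).
\]
The underlying permutation has three orbits, each of length $9$. Put $s=t_1+t_2+t_3$. The function $Q=s^2-t_1+t_3$ is invariant and takes three values, so $1,Q,Q^2$ span the twisted tensors. Using $t^3=t$, we find
\[
Q^2=\ep+s^2+(t_1-t_3)^2+(t_1-t_3),\qquad Q^2-Q=u_2.
\]
Give $x,y,z$ the weights $0,1,2$. A combination of $1$ and $Q$ has weight at most $2$, so it is degenerate at $z^*$. Thus, up to a scalar,
\[
w=\ep+h_2+h_1+h_0,\qquad \bar h_2=2x^2z+xy^2,
\]
where $h_i$ has weight $i$. Here we used that $s^2$ has image $0$ in $S^3V$.

We claim that $w\sim w_*:=\ep+2xxz+xyy$. The substitutions $y\mapsto y+ax$ and $z\mapsto z+ay$ in single slots change $h_2$ by arbitrary tensors of weight $2$ with image $0$. So we may assume $h_2=2xxz+xyy$. Applying $z\mapsto z+ay$ in all slots fixes $\ep$ and $h_2$ and adds $2a\,xxy$ to $h_1$, so we may assume $\bar h_1=0$. The substitutions $z\mapsto z+ax$ in single slots then remove $h_1$. Finally, $z\mapsto z+ax$ in all slots adds $2ax^3$ and removes $h_0$. This proves the claim, and in particular $w\sim u_2$.

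\emph{Step 3: The obstruction.} For $f=Xx^*+Yy^*+Zz^*$,
\[
\det u_1(f,-,-)=-X^2Z,\qquad\det w_*(f,-,-)=X(Y^2+2XZ-2XY).
\]
So the reduced curve $E$ is a pair of lines for $u_1$, and the union of a line and a smooth conic for $u_2$. Hence $u_1\not\sim u_2$.

In both cases $\bar\mu$ has order $3$, so it preserves the two components. It acts nontrivially on some component $C\cong\PP^1$: for $u_1$ take the line $Z=0$, and for $u_2$ note that $\bar\mu$ has only one fixed point. If the potential were equivalent to a cyclic tensor, Lemma \ref{monodromy} would give an automorphism $\tau$ of $E$ with $\tau^6=\sigma^{-6}\bar\mu^{-2}$. Both $\sigma^2$ and $\tau^2$ preserve $C$. The map $\sigma^2|_C$ commutes with the nontrivial unipotent element $\bar\mu|_C$, so it is unipotent and $\sigma^6|_C=\id$. Thus $\bar\mu^{-2}|_C$ is a cube in $\PGL_2(k)$. This is impossible, because such cubes are semisimple when $p=3$.
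\end{proof}

\begin{thm}\label{main2}
A $3$-dimensional AS-regular algebra fails to be graded Morita equivalent to a Calabi-Yau algebra if and only if it is graded Morita equivalent to $\cD(w)$ for some $w$ in Table 2. For fixed $p$, the entries of the table give distinct classes.
\begin{center}
\upshape
Table 2 (Classes containing no Calabi-Yau algebra)\\[2pt]
\begin{tabular}{|c|c||c|}\hline
quadratic & $p\ne3$ & none\\ \hline
quadratic & $p=3$ & $u_1$;\quad $u_2$\\ \hline
cubic & $p\ne2$ & Type $S_2'$;\quad Type $H$;\quad $w_1$\\ \hline
cubic & $p=2$ & $u_3$\\ \hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
Apply Lemma \ref{morita}. If $p\nmid\ell$, the result follows from Theorem \ref{main1} and Propositions \ref{typeE} and \ref{cubicexc}. If $p\mid\ell$, twist by the $\ell$-th root of $\mu_s$ given by Lemma \ref{jordan}(2). This makes $\mu$ unipotent, and Propositions \ref{char2} and \ref{char3} finish the proof.
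\end{proof}

\section{Higher dimensions}
We use the following result of Liu-Wang-Wu \cite[Theorem 3.3]{LWW}. Let $B$ be twisted Calabi-Yau with Nakayama automorphism $\nu$, and let $h$ be an automorphism of $B$. Then an Ore extension $B[z;h,\delta]$ is twisted Calabi-Yau of dimension one higher. Its Nakayama automorphism restricts to $h^{-1}\nu$ on $B$, and multiplies $z$ by a unit of $B$ if $\delta=0$.

The algebras below are iterated graded Ore extensions of $k$ in $d$ variables of degree $1$. They are noetherian, and AS-regular of dimension $d$ by this result and \cite[Lemma 1.2]{RRZ}. They are Koszul because they are quadratic with a PBW basis.

\begin{thm}\label{main3}
For every $d\ge4$ there is a noetherian Koszul AS-regular algebra of dimension $d$ over $k$ which is not graded Morita equivalent to a Calabi-Yau algebra.
\end{thm}
\begin{proof}
\emph{Case 1: $d$ is a power of $p$.} In any characteristic, $u_1$ is twisted by the transvection $y\mapsto y+x$, and
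\[
\cD(u_1)=k\langle x,y,z\rangle/(xy-yx,\ zx-xz,\ yz-zy-zx).
\]
Let $A=\cD(u_1)[t_1,\dots,t_{d-3}]$. Its Nakayama automorphism $\mu$ is not semisimple.

Let $(P,P')$ be a zero of $R$. If one of the central generators $x,t_i$ is nonzero at $P$, then $P'=P$. Otherwise they all vanish at $P'$ too, and the last relation again gives $P'=P$. So $\sigma=\id$ and $X=\{xz=0\}$.

If $A$ were graded Morita equivalent to a Calabi-Yau algebra, Lemma \ref{monodromy} would give $\theta^d=\bar\mu^{-1}$ on two hyperplanes, hence in $\PGL_d(k)$. But all $d$-th powers in $\PGL_d(k)$ are semisimple, a contradiction.

\emph{Case 2: $d$ has a prime divisor $e\ne p$.} Let $r=d-2$, and let $\zeta$ be a primitive $e$-th root of unity. Put $(b,c)=(1,e)$ if $e<d$, and $(b,c)=(3,d-2)$ if $e=d$. In both cases $b,c\le r$ and $b+c=e+1$. Define a derivation of $k[x_1,\dots,x_r]$ by
\[
\delta(x_1)=x_bx_c,\qquad\delta(x_{a+1})=x_1x_a\quad(1\le a<r).
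\]
Then $h(x_a)=\zeta^ax_a$, $h(y)=y$ defines an automorphism of $B=k[x_1,\dots,x_r][y;\delta]$. Let $A=B[z;h]$. By \cite{LWW}, we have $\mu(z)\in kz$ and $\mu(x_a)=\zeta^{\pm a}x_a$, with a sign independent of $a$.

We compute the zeros $(P,P')$ of $R$. Write $P=(x,y,z)$ and $P'=(x',y',z')$ with $x,x'\in k^r$. The equations are
\[
x\wedge x'=0,\qquad yx'-y'x=\delta(x,x'),\qquad zx'=z'h(x),\qquad zy'=z'y,
\]
where $\delta(-,-)$ is bilinear with $\delta(x,x)=\delta(x)$. If $x=0$, they give $P'=P$. If $x\ne0$, then $x'\ne0$, since otherwise $y'=z'=0$. We may thus scale $P'$ so that $x'=x$. Then $\delta(x)=\kappa x$ with $\kappa=y-y'$.

Suppose that $x_1\ne0$. From $x_1^2=\kappa x_2$ we get $\kappa,x_2\ne0$. So $x$ is not an eigenvector of $h$, and $z=z'=0$. Scaling so that $\kappa=1$, we find $x=\xi(t):=(t,t^2,\dots,t^r)$ with $t^e=1$. We obtain $e$ distinct lines
\[
L_t=\{(\la\xi(t),y,0)\},\qquad t^e=1,
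\]
on which $P\mapsto P'$ is given by $y\mapsto y-\la$.

Suppose that $x_1=0$ and $x\ne0$. Then $\kappa=0$, $x_bx_c=0$ and $z\cdot(x,y)=z'\cdot(h(x),y)$. So either $z=z'=0$, or $(x,y)$ is an eigenvector of $\diag(h,1)$ and $z'$ is $z$ divided by the eigenvalue. Hence the points with $x_1=0$ form a union of coordinate subspaces, on each of which $P\mapsto P'$ is an invertible diagonal map.

Thus the zeros of $R$ form the graph of a bijection $\sigma$ of a variety $X$. The irreducible components of $X$ are the lines $L_t$ and certain coordinate subspaces of $\{x_1=0\}$, and $\sigma$ maps each component onto itself.

The map $\bar\mu$ sends $L_t$ to $L_{\zeta^{\pm1}t}$. It fixes every other component. Indeed, it does not change which of $x_1,\dots,x_r,z$ vanish on a component, and two coordinate subspaces which agree in this respect are nested. So $\bar\mu$ acts on the set of components as a single $e$-cycle.

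If $A$ were graded Morita equivalent to a Calabi-Yau algebra, Lemma \ref{monodromy} would give a permutation $\pi$ of the components such that $\pi^d$ is an $e$-cycle. Since $\pi$ commutes with this cycle, it preserves its support and acts there as a power of the cycle. As $e\mid d$, the permutation $\pi^d$ is then trivial on the support, a contradiction.
\end{proof}

\end{document}
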